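\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Newhouse domains at infinity]{A short construction of Newhouse domains at infinity in the restricted 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garrido, Mart\'in and Paradela proved that the restricted planar circular 3-body problem has Newhouse domains in the mass parameter, whose basic sets are homoclinically related to McGehee's parabolic point at infinity. We give a short proof of this theorem.

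We treat the passage near infinity as a Dirichlet problem for a scalar second order equation. The maximum principle solves it for complex data, uniformly in the flight time. Combined with Kepler's third law, this shows that the relevant stable and unstable curves converge, after a rescaling, to translates of two fixed curves. From them one reads off a hyperbolic periodic point which is homoclinically related to infinity and unfolds a quadratic tangency, so that Duarte's theorem applies. We also recover the known consequences on Hausdorff dimension and elliptic islands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homoclinic tangency of a single saddle can be removed by a small perturbation. Newhouse \cite{Ne} found that, in contrast, tangencies between the invariant manifolds of a horseshoe can persist on open sets of surface diffeomorphisms, now called \emph{Newhouse domains}. Robinson \cite{Ro} located such domains in generic one-parameter unfoldings of a dissipative tangency. The area preserving counterpart is due to Duarte \cite{Du08}, and Gorodetski \cite{Go} showed that it comes with homoclinic classes of full Hausdorff dimension. All these results start from a hyperbolic saddle.

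The saddle that governs the unbounded motions of the restricted 3-body problem lies at infinity and is not hyperbolic. Its homoclinic orbits have been studied since the work of Alekseev and Moser (see \cite{Mo,LS,GMS}). Newhouse domains attached to it were constructed by Gorodetski and Kaloshin \cite{GK} and by Garrido, Mart\'in and Paradela \cite{GMP}. Both constructions rest on a long analysis of the dynamics near the degenerate point. In this note we replace that analysis by one estimate in the supremum norm.

\subsection{The return map of the restricted 3-body problem}\label{sec:model}

Two primaries of masses $1-\mu$ and $\mu$ move on circles with period $2\pi$. In polar coordinates $(r,\alpha)$, with conjugate momenta $(y,G)$, a massless body in their plane has Hamiltonian
\[
H_\mu=\frac{y^2}{2}+\frac{G^2}{2r^2}-\frac1r-U_\mu(r,\phi),\qquad
U_\mu(r,\phi)=\frac{1-\mu}{|re^{i\phi}+\mu|}+\frac{\mu}{|re^{i\phi}-1+\mu|}-\frac1r,
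\]
where $\phi=\alpha-t$. The Jacobi constant $H_\mu-G$ is conserved, and we fix its value $J$, with $|J|$ large. We allow both signs: $J<0$ corresponds to direct motion and $J>0$ to retrograde motion. We work in the part of this level where $r>J^2/4$, $|y|<1$ and $|G+J|\le1$. There $\dot\phi=G/r^2-1<0$, and we denote by $f_\mu$ the return map to $\{\phi=0\}$ in the coordinates $(r,y)$.

\subsection{The saddle at infinity}\label{sec:results}

In McGehee's coordinates $(x,y)$, where $r=2/x^2$, the map $f_\mu$ becomes a map $P_\mu$ with a fixed point $O=(0,0)$ at which $DP_\mu=\mathrm{Id}$. We identify $P_\mu$ and $f_\mu$ on $\{x>0\}$. The sets $W^s(O)$ and $W^u(O)$ consist of the points whose forward, respectively backward, orbit satisfies $r\to\infty$ and $y\to0$. McGehee \cite{McG} proved that they are immersed analytic curves. More precisely, the points whose forward orbit tends to $O$ without leaving a small neighbourhood of $O$ form a graph over $r$, the local stable manifold, on which $f_\mu$ increases $r$.

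A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set. It is \emph{homoclinically related to $O$} if its stable and unstable manifolds have transverse intersections with $W^u(O)$ and $W^s(O)$ respectively. Two curves, written as graphs with difference $d(\tau,\mu)$, have a \emph{quadratic tangency which unfolds generically} at a point where $d=\partial_\tau d=0$, $\partial_\tau^2d\ne0$ and $\partial_\mu d\neq0$.

The following is \cite[Theorem 1.1]{GMP}.

\begin{thm}\label{thm:main}
Let $|J|$ be large enough. There is an open set $\mathcal N\subset(0,1/2]$, with $0\in\overline{\mathcal N}$, such that for every $\mu\in\mathcal N$ the map $P_\mu$ has a basic set $\Lambda_\mu$ with an orbit of quadratic homoclinic tangency which unfolds generically with $\mu$. Moreover, $\Lambda_\mu$ is homoclinically related to $O$.
\end{thm}

Let $H(O,P_\mu)$ be the closure of the set of transverse homoclinic points of $O$. We also obtain \cite[Theorems 1.3 and 1.4]{GMP}.

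\begin{thm}\label{thm:main2}
For $\mu$ in a residual subset of $\mathcal N$, the class $H(O,P_\mu)$ contains hyperbolic sets of Hausdorff dimension arbitrarily close to $2$, and is accumulated by generic elliptic periodic points. In particular, these elliptic points form an unbounded subset of the phase space.
\end{thm}

\subsection{Relation to earlier proofs}

The proof in \cite{GMP} builds a normal form at $O$ by a quadratic iteration and derives asymptotics for the Shilnikov maps. It then finds tangencies between $W^{s}(O)$ and $W^u(O)$, renormalizes them to the H\'enon family, and uses foliations to connect Duarte's basic sets back to $O$. The proof in \cite{GK} establishes a $C^2$ inclination lemma at $O$, with estimates on slopes, curvatures and parameter derivatives. It also finds tangencies for $O$ first, and then transfers them to hyperbolic periodic points.

We keep the last step of \cite{GK}, which is to apply Duarte's theorem to a hyperbolic periodic point. We reach that point directly, by means of two observations.
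\begin{itemize}
\item Far from the primaries the radius satisfies $r''=-r^{-2}+O(r^{-3})$. The linearization of $r''=-r^{-2}$ is $\xi''-2r^{-3}\xi=0$. It obeys the maximum principle, and its coefficient has the same size as the perturbation. So the Dirichlet problem is solvable uniformly in the length of the time interval, in the original variable $r$.
\item The solution is holomorphic in the boundary values and in $\mu$, on a domain independent of that length. So mere convergence as the length tends to infinity controls all derivatives. The only rate we need is the one at $\mu=0$, which is Kepler's third law.
\end{itemize}
No normal form, inclination estimate or renormalization at $O$ is required. Besides McGehee's theorem, which gives the statements their meaning, we quote only the theorems of Duarte and Gorodetski on hyperbolic saddles (Theorem~\ref{thm:duarte}). We do not treat the other models and parameter regimes considered in \cite{GMP,GK}.

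Several ingredients have a history. Describing a passage near a saddle by a boundary value problem goes back to Shilnikov \cite{Sh}, and \cite{GMP} does so at $O$, on complex domains that shrink with the flight time. Functional analytic approaches to parabolic motion appear in \cite{BDFT,PT}. Formula \eqref{eq:limit} below is a rigorous form of the Kepler map of Petrosky and of Chirikov and Vecheslavov (see \cite{She}), taken in the anti-integrable limit of \cite{AA}. Our tangencies arise as those of the standard map do in \cite{Du94}, and our graph transform is in the spirit of the crossed mappings of \cite{HO}. The Melnikov computation is classical \cite{LS,MP,GMS}; we include it in order to cover both signs of $J$.

\subsection{Organization of the article}

Section~\ref{sec:outline} states the intermediate results and deduces Theorems~\ref{thm:main} and~\ref{thm:main2} from them. Section~\ref{sec:dirichlet} solves the Dirichlet problem, Section~\ref{sec:cross} turns its solution into a description of the iterates of $f_\mu$, and Section~\ref{sec:tangency} constructs the tangency. Appendix~\ref{sec:melnikov} computes the splitting.

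\section{Outline of the proof}\label{sec:outline}

\subsection{Reduction to a scalar equation}

Put $s=-\phi$ and $G=K-J$, so that $K$ is the value of $H_\mu$. Since $U_\mu$ is even in $\phi$,
\begin{equation}\label{eq:K}
K=\frac{y^2}2+\frac{(K-J)^2}{2r^2}-\frac1r-U_\mu(r,s).
\end{equation}
Expanding in powers of $1/r$ shows that $U_\mu=O(\mu r^{-3})$ is holomorphic for complex $|r|>3$, $|\mu|<1$ and real $s$. If $|r|>J^2/4$ and $|y|<1$, the right side of \eqref{eq:K} is a contraction of the disc $|K|\le1$. This defines $K(r,y,s,\mu)$, which is holomorphic in $(1/r,y,\mu)$, $2\pi$-periodic in $s$, even in $y$ and even in $s$. With $\omega=ds/dt=1-G/r^2$, implicit differentiation gives
\begin{equation}\label{eq:dK}
\omega\,\partial_yK=y,\qquad \omega\,\partial_rK=\frac1{r^2}-\frac{G^2}{r^3}-\partial_rU_\mu,\qquad
\omega\,\partial_sK=-\partial_sU_\mu,\qquad \omega\,\partial_\mu K=-\partial_\mu U_\mu .
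\end{equation}
So in the time $s$ the motion is the Hamiltonian flow of $K$, and $f_\mu$ is its time $2\pi$ map. It preserves area and is reversible:
\[
\varsigma\circ f_\mu\circ\varsigma=f_\mu^{-1},\qquad \varsigma(r,y)=(r,-y).
\]

Primes denote derivatives with respect to $s$. By \eqref{eq:dK} and $G'=\partial_sK$ we have $r'=y/\omega$, $y'=-r^{-2}+O(r^{-3})$, $\omega=1+O(r^{-2})$ and $\omega'=O(r^{-3})$. For large $|r|$ we may therefore use $v=r'$ in place of $y$, and
\begin{equation}\label{eq:scalar}
r''=-\frac1{r^2}+b(r,r',s,\mu),\qquad |b|+|r\,\partial_rb|+|\partial_vb|\le \frac{B}{|r|^{3}} .
\end{equation}
Here $B\ge1$ depends only on $J$, and $b$ is holomorphic for $|r|$ large, $|v|<1/2$ and $|\mu|<1$. The bounds on its derivatives are Cauchy estimates. Also, $b$ is real for real arguments, $2\pi$-periodic in $s$, and invariant under $(v,s)\mapsto(-v,-s)$.

\subsection{Excursions near infinity}

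Given $R>0$, consider the solutions of $\rho''=-\rho^{-2}$ launched from $\rho(0)=R$ with speed in $(0,\sqrt{2/R})$. Their return time to $R$ increases from $0$ to $\infty$ with the speed. Let $\rho_T$ be the one with return time $T$, and let $\rho_\infty(s)=(R^{3/2}+3s/\sqrt2)^{2/3}$ be the one launched with speed $\sqrt{2/R}$.

\begin{prop}\label{prop:dirichlet}
Let $R$ be large enough and let $16\le T\le\infty$. For all complex $a_0,a_1,\mu$ of modulus less than $1$, equation \eqref{eq:scalar} has exactly one solution such that
\[
r(0)=R+a_0,\qquad r(T)=R+a_1,\qquad |r-\rho_T|\le B\ \text{ and }\ |r'-\rho_T'|\le\tfrac14\ \text{ for } 0\le s<T.
\]
For $T=\infty$ the condition on $r(T)$ is omitted, and the solution satisfies $r'=O(R^{-1/2})$ and $r'(s)\to0$ as $s\to\infty$. The initial velocity $V_T(a_0,a_1,\mu)=r'(0)$ is holomorphic, and real for real arguments. As $T\to\infty$, it converges locally uniformly to $V_\infty(a_0,\mu)$.
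\end{prop}

\subsection{The iterates of the return map in cross form}

The Hamiltonian $K_0=K|_{\mu=0}$ is autonomous. Its level $K_0=E$ is the Kepler orbit with energy $E$ and angular momentum $E-J$. We write $(\tau,E)$ for the point reached on this level at time $s=\tau$ after the pericentre. These are analytic symplectic coordinates near any compact arc of the parabola $\{E=0\}$, and $\varsigma(\tau,E)=(-\tau,E)$. Let $I=[-2\pi,2\pi]$.

\begin{prop}\label{prop:cross}
There exist $\mu_0>0$, a bounded connected complex neighbourhood $D=-D$ of $I$ and, for all large $m\in\N$, bounded holomorphic functions $E_m(\tau,\sigma,\mu)$ and $E_\infty(\tau,\mu)$, defined for $\tau,\sigma\in D$ and $|\mu|<\mu_0$ and real for real arguments, with the following properties.
\begin{enumerate}
\item For $\tau,\sigma\in I$ and real $\mu$,
\[
f_\mu^m\big(\tau,E_m(\tau,\sigma,\mu)\big)=\big(-\sigma,E_m(\sigma,\tau,\mu)\big).
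\]
\item $E_m(\tau,\sigma,\mu)\to E_\infty(\tau,\mu)$ uniformly as $m\to\infty$. For $0\le\mu<\mu_0$, the graph of $E_\infty(\cdot,\mu)$ over $I$ is an arc of $W^s(O)$ whose interior meets every orbit in $W^s(O)$.
\item $E_m(\tau,\sigma,0)=-\frac12\big(m-\sgn J+\frac{\tau+\sigma}{2\pi}\big)^{-2/3}$ and $E_\infty(\tau,0)=0$.
\end{enumerate}
\end{prop}

By reversibility, the graph of $\tau\mapsto E_\infty(-\tau,\mu)$ is an arc of $W^u(O)$. The first order splitting of the two arcs is the odd function
\[
M(\tau)=g(-\tau)-g(\tau),\qquad\text{where}\quad g(\tau)=\partial_\mu E_\infty(\tau,0).
\]

\begin{lem}\label{lem:melnikov}
There are constants $A_J>0$ such that $M(\tau)/A_J\to-\sin\tau$ in $C^2(I)$ as $|J|\to\infty$.
\end{lem}

We fix $J$ from now on. By the lemma, $M$ has a nondegenerate maximum $M_*>0$ at a point $\tau_*$ close to $-\pi/2$, and $M'<0$ on $(\tau_*,-\tau_*)$. Hence
\begin{equation}\label{eq:simple}
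\text{if $|c|<M_*$, then $M-c$ has a simple zero in $(\tau_*,-\tau_*)$.}
\end{equation}

\subsection{A hyperbolic saddle with a homoclinic tangency}

For large $n\in\N$ we study $F_\mu=f_\mu^n$, with $\mu$ of the order of the energy $n^{-2/3}$ of an excursion of $n$ steps.

\begin{prop}\label{prop:saddle}
For every large $n$ there are an open interval $\mathcal I_n\subset(0,Cn^{-2/3})$, with $C$ independent of $n$, and an analytic family $z_\mu$, $\mu\in\mathcal I_n$, of hyperbolic fixed points of $F_\mu$, of least period $n$ under $f_\mu$, such that:
\begin{enumerate}
\item for every $\mu\in\mathcal I_n$, the manifold $W^u(z_\mu)$ crosses $W^s(O)$, and $W^s(z_\mu)$ crosses $W^u(O)$, transversally at interior points of the two arcs above;
\item for some $\mu_n\in\mathcal I_n$, the manifolds $W^s(z_\mu)$ and $W^u(z_\mu)$ have a quadratic tangency which unfolds generically.
\end{enumerate}
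Here $W^{s,u}(z_\mu)$ are the invariant manifolds for $F_\mu$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the conservative Newhouse theorem for hyperbolic saddles. It is a local result, and it is applied to the noncompact phase space of the 3-body problem in \cite[Section 1.3]{BGG} and in \cite{GK}.

\begin{thm}\label{thm:duarte}
Let $F_\mu$ be a smooth family of area preserving surface diffeomorphisms with a hyperbolic fixed point $z_\mu$. Suppose that for $\mu=\mu_*$ this point has an orbit $\Gamma$ of quadratic homoclinic tangency which unfolds generically.
\begin{enumerate}
\item[(a)] \textup{(Duarte \cite{Du08}.)} For every neighbourhood $\mathcal U$ of $\overline\Gamma$ there is a sequence of open intervals converging to $\mu_*$ with the following property. For each $\mu$ in these intervals, $F_\mu$ has a basic set in $\mathcal U$ which contains $z_\mu$ and has an orbit of quadratic homoclinic tangency which unfolds generically. For a dense set of these parameters, $z_\mu$ itself has such a tangency \textup{(see also \cite[Proposition 4.12]{BFP})}.
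\item[(b)] \textup{(Gorodetski \cite[Theorem 4]{Go}.)} There is an open set of parameters accumulating at $\mu_*$, and a residual subset of it, for which the homoclinic class $H(z_\mu,F_\mu)$ contains hyperbolic sets of Hausdorff dimension arbitrarily close to $2$ and is accumulated by generic elliptic periodic points.
\end{enumerate}
\end{thm}

Fix a large $n$ and let $\Gamma$ be the $F_{\mu_n}$-orbit of the tangency in Proposition~\ref{prop:saddle}. The compact sets $f_{\mu_n}^j(\overline\Gamma)$, $0\le j<n$, are disjoint, because their points converge under $F_{\mu_n}$ to the distinct points $f_{\mu_n}^j(z_{\mu_n})$. So $\overline\Gamma$ has a neighbourhood $\mathcal U$ whose images $f_\mu^j(\mathcal U)$, $0\le j<n$, are disjoint for all $\mu$ in a smaller interval $\mathcal I_n'\subset\mathcal I_n$ around $\mu_n$.

Let $\mathcal N_n$ be the union of those intervals of Theorem~\ref{thm:duarte}(a) that lie in $\mathcal I'_n$. For $\mu\in\mathcal N_n$ we get a basic set of $F_\mu$ in $\mathcal U$. The union $\Lambda_\mu$ of its $n$ disjoint images is a basic set of $f_\mu$, with an orbit of quadratic tangency which unfolds generically. It contains $z_\mu$, so it is homoclinically related to $O$ by Proposition~\ref{prop:saddle}(1). The set $\mathcal N=\bigcup_n\mathcal N_n$ is open and accumulates at $0$. \qed

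\subsection{Proof of Theorem~\ref{thm:main2}}

Apply Theorem~\ref{thm:duarte}(b) at a countable dense set of parameters in $\mathcal N_n$ for which $z_\mu$ has a generically unfolding quadratic tangency. Its conclusion then holds on a residual subset of $\mathcal N_n$. It remains to show that, for $\mu\in\mathcal I_n$, the classes $H(O,P_\mu)$ and $H(z_\mu,F_\mu)$ have the same closure in McGehee's coordinates.

By Proposition~\ref{prop:saddle}(1) and the usual inclination lemma at $z_\mu$, the curves $W^{s,u}(O)$ accumulate in $C^1$ on the compact arcs of $W^{s,u}(z_\mu)$. Thus every transverse homoclinic point of $z_\mu$ is a limit of transverse homoclinic points of $O$.

For the converse, fix $\mu$ and write $W^s(z_\mu)$ as $\{\Theta(\tau,E)=0\}$, with $d\Theta\ne0$, near a transverse crossing $(-\sigma_0,E_\infty(\sigma_0,\mu))$ with $W^u(O)$. Then $\sigma_0$ is a simple zero of $\Theta(-\sigma,E_\infty(\sigma,\mu))$. For large $m$ and all $\tau\in I$, the implicit function theorem and Proposition~\ref{prop:cross}(2) give a solution $\sigma_m(\tau)$ of $\Theta(-\sigma,E_m(\sigma,\tau,\mu))=0$, with $\sigma_m\to\sigma_0$ in $C^1$. By Proposition~\ref{prop:cross}(1), $f_\mu^{-m}(W^s(z_\mu))$ contains the graph of $E_m(\tau,\sigma_m(\tau),\mu)$, which converges in $C^1$ to the graph of $E_\infty$.

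Given $Q\in W^s(O)$, choose $j\in\Z$ with $f_\mu^j(Q)$ in the interior of this last graph. Take $m\equiv-j\pmod n$ and apply $f_\mu^{-j}$. We find that $W^s(z_\mu)$ accumulates in $C^1$ on an arc of $W^s(O)$ around $Q$. The same argument applies to $f_\mu^{-1}$. So every transverse homoclinic point of $O$ is a limit of transverse homoclinic points of $z_\mu$.

Finally, $O\in H(O,P_\mu)$, so the elliptic points accumulate at $r=\infty$. \qed

\section{The Dirichlet problem near infinity}\label{sec:dirichlet}

We prove Proposition~\ref{prop:dirichlet}. Write $\rho=\rho_T$, and let $\|\cdot\|$ be the supremum norm. The constants below do not depend on $R$ or $T$. We have $\rho\ge R$ and $|\rho'|\le\sqrt{2/R}$. Since $\rho^{-2}=-\rho''$,
\begin{equation}\label{eq:integral}
\int_0^T\rho^{-3}\,ds\le\frac1R\int_0^T(-\rho'')\,ds\le 3R^{-3/2}.
\end{equation}

\subsection{The linear problem}

For bounded continuous $h$ consider
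\begin{equation}\label{eq:linear}
\xi''-2\rho^{-3}\xi=\rho^{-3}h,\qquad \xi(0)=a_0,\quad \xi(T)=a_1 .
\end{equation}
When $T=\infty$ we ask that $\xi$ be bounded, and we put $a_1=0$ in the estimates. We claim that there is a unique solution $\xi_h$, and that
\begin{equation}\label{eq:max}
\|\xi_h\|\le\max\big(|a_0|,|a_1|,\tfrac12\|h\|\big),\qquad
\|\xi_h'\|\le\frac{|a_1-a_0|}{T}+3R^{-3/2}\big(2\|\xi_h\|+\|h\|\big).
\end{equation}

Let $T<\infty$. At an interior maximum of a real solution we have $\xi''\le0$, and so $\xi\le-h/2$. Applying this to $\operatorname{Re}(e^{i\theta}\xi)$ for all real $\theta$ gives the first bound. It implies uniqueness, and hence existence. The second bound follows from \eqref{eq:integral}, because $\xi'$ differs from its mean value by at most $\int_0^T|\xi''|$.

For $T=\infty$, a solution satisfying the first bound is obtained as a limit of solutions on finite intervals. It is unique, since a real solution of the homogeneous equation with $\xi(0)=0<\xi'(0)$ is convex and increasing, hence unbounded. As $\xi''$ is integrable and $\xi$ is bounded, $\xi'(s)\to0$. This gives the second bound.

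\subsection{The nonlinear problem}

The function $r=\rho+\xi$ solves \eqref{eq:scalar} if and only if $\xi''-2\rho^{-3}\xi=\rho^{-3}N(\xi,\xi')$, where
\[
N(\xi,\xi')=\rho^3\Big(\frac1{\rho^2}-\frac1{(\rho+\xi)^2}-\frac{2\xi}{\rho^3}+b(\rho+\xi,\rho'+\xi',s,\mu)\Big).
\]
For $|\xi|\le B$, $|\xi'|\le1/4$ and $R$ large, \eqref{eq:scalar} gives
\begin{equation}\label{eq:N}
|N|\le B+C/R\le 2B,\qquad |\partial_\xi N|\le C/R,\qquad|\partial_{\xi'}N|\le C .
\end{equation}
If $\|h\|\le2B$, then \eqref{eq:max} gives $\|\xi_h\|\le B$ and $\|\xi_h'\|\le 2/T+12BR^{-3/2}\le1/4$. Hence $h\mapsto N(\xi_h,\xi_h')$ maps the ball $\|h\|\le2B$ into itself. By \eqref{eq:max} with zero boundary values and \eqref{eq:N}, its Lipschitz constant is $O(1/R)$. So it has a unique fixed point. The fixed points correspond exactly to the solutions described in the proposition, which proves existence and uniqueness.

The fixed point is the uniform limit of the iterates of $h=0$. It is therefore holomorphic in $(a_0,a_1,\mu)$, and real for real data. For $T=\infty$ we have seen that $\|\xi'\|\le12BR^{-3/2}$ and $\xi'(s)\to0$, which gives the statements about $r'$.

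Finally, take $T_j\to\infty$ and a sequence of data converging to $(a_0,a_1,\mu)$. The corresponding solutions have bounded first and second derivatives, and $\rho_{T_j}\to\rho_\infty$ in $C^1$ on compact intervals. Every limit of a subsequence thus solves the problem with $T=\infty$. By uniqueness, the initial velocities converge to $V_\infty(a_0,\mu)$. \qed

\section{Construction of the cross form}\label{sec:cross}

We prove Proposition~\ref{prop:cross}. Take $L\in\N$ large, and let $R$ be the radius of the point $(\tau,E)=(2\pi L,0)$ of the parabola. Write
\[
\big(R+a(\tau,E,\mu),\ v(\tau,E,\mu)\big)
\]
for the coordinates $(r,r')$ of $f_\mu^L(\tau,E)$. Near that point of the parabola $r'=O(R^{-1/2})$, so $|a(\tau,0,0)|<1/2$ for $\tau\in I$. The functions $a$ and $v$ are holomorphic near $I\times\{0\}\times\{0\}$.

Put $T=2\pi(m-2L)$. Let $\tilde a,\tilde v$ denote the values of $a,v$ at $(\sigma,\tilde E,\mu)$, and consider the following system for $(E,\tilde E)$:
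\begin{equation}\label{eq:match}
v=V_T(a,\tilde a,\mu),\qquad \tilde v=V_T(\tilde a,a,\mu).
\end{equation}

\subsection{Solving the system}

For $T=\infty$ the system consists of two copies of the equation $v=V_\infty(a,\mu)$. When $\mu=0$, the real solutions of Proposition~\ref{prop:dirichlet} with $T=\infty$ tend to $O$, so they have $K_0=0$. The graph of $V_\infty(\cdot,0)$ is therefore an outgoing arc of the parabola, and $v-V_\infty(a,0)$ vanishes for $E=0$, $\tau\in I$. Its differential is not zero, because $(\tau,E)\mapsto(a,v)$ is a local diffeomorphism. Hence its derivative with respect to $E$ is not zero.

Now $I$ is compact, and $V_T\to V_\infty$ locally uniformly, together with all derivatives. So the implicit function theorem gives, for $T$ large or infinite, a unique small solution of \eqref{eq:match} on a domain $D\times D\times\{|\mu|<\mu_0\}$ independent of $T$. This solution is bounded, holomorphic and real for real arguments, and it converges uniformly as $T\to\infty$. We call its first component $E_m(\tau,\sigma,\mu)$, or $E_\infty(\tau,\mu)$ when $T=\infty$. By the symmetry of \eqref{eq:match}, $\tilde E=E_m(\sigma,\tau,\mu)$.

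\subsection{Properties of the solution}

(1) Let $r(s)$ be the solution of Proposition~\ref{prop:dirichlet} with data $(a,\tilde a)$. The symmetries of $b$ and $\rho_T$ show that $r(T-s)$ is the solution with data $(\tilde a,a)$. So $r'(T)=-V_T(\tilde a,a,\mu)$. By \eqref{eq:match}, this orbit starts at $f_\mu^L(\tau,E)$, and after $m-2L$ steps it reaches
\[
\varsigma\big(f_\mu^L(\sigma,\tilde E)\big)=f_\mu^{-L}(-\sigma,\tilde E).
\]
This is (1). The orbit makes a single excursion: it follows the outgoing parabola for $L$ steps, stays in $r\ge R-B$, and follows the incoming parabola for $L$ steps.

(2) For $R$ large, the real solutions with $T=\infty$ tend to $O$ without leaving a small neighbourhood of it. So $f_\mu^L$ maps the graph of $E_\infty$ onto an arc of the local stable manifold. For $\mu=0$ this arc consists of two fundamental domains. For small $\mu$ its interior therefore contains one, and meets every orbit in $W^s(O)$.

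(3) We have seen that $E_\infty(\tau,0)=0$. For $\mu=0$ and $\tau,\sigma\in I$, the orbit in (1) is a Kepler ellipse of energy $E=E_m(\tau,\sigma,0)$. It goes from phase $\tau$ to phase $-\sigma$ of the next revolution, so its period in the time $s=t-\alpha$ is $2\pi m+\tau+\sigma$. During one revolution $t$ increases by $2\pi(-2E)^{-3/2}$, and $\alpha$ changes by $2\pi\sgn G=-2\pi\sgn J$. Hence
\[
2\pi\big((-2E)^{-3/2}+\sgn J\big)=2\pi m+\tau+\sigma .
\]
This gives (3) for real arguments, and then on $D\times D$ by analytic continuation. \qed

\section{Homoclinic tangencies to a hyperbolic saddle}\label{sec:tangency}

We prove Proposition~\ref{prop:saddle}.

\subsection{The rescaled limit}

By Proposition~\ref{prop:cross}(2) and the Schwarz lemma,
\[
\frac{E_m(\tau,\sigma,\mu)-E_m(\tau,\sigma,0)}{\mu}\longrightarrow\frac{E_\infty(\tau,\mu)}{\mu}=g(\tau)+O(\mu)
\]
uniformly as $m\to\infty$. Set
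\[
\epsilon=\tfrac12n^{-2/3},\qquad \mu=\epsilon\nu,\qquad e=E/\epsilon,\qquad c_k=k^{-2/3},\qquad c_\infty=0 .
\]
For $k\in\{1,2,3,\infty\}$ let $e_k(\tau,\sigma,\nu)=E_{kn}(\tau,\sigma,\epsilon\nu)/\epsilon$; the function $e_\infty$ does not depend on $\sigma$. Proposition~\ref{prop:cross}(3) now gives, as $n\to\infty$,
\begin{equation}\label{eq:limit}
e_k(\tau,\sigma,\nu)\longrightarrow\bar e_k(\tau,\nu):=-c_k+\nu g(\tau),
\end{equation}
uniformly for $\tau,\sigma\in D$ and bounded complex $\nu$. In the coordinates $(\tau,e)$, and for finite $k$,
\begin{equation}\label{eq:Fk}
F_\mu^k\big(\tau,e_k(\tau,\sigma,\nu)\big)=\big(-\sigma,e_k(\sigma,\tau,\nu)\big).
\end{equation}

The graphs of the $\bar e_k$ will be limits of stable curves, and their mirror images under $\varsigma$ will be limits of unstable curves. Their relative position is given by
\begin{equation}\label{eq:gap}
\bar e_j(-\tau,\nu)-\bar e_k(\tau,\nu)=c_k-c_j+\nu M(\tau).
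\end{equation}
We choose
\[
\nu_*=(1-c_3)/M_*,
\]
so that for $(j,k)=(1,3)$ and $\nu=\nu_*$ this function has a double zero at $\tau_*$. Call the pair $(j,k)$ \emph{transverse} if $|c_k-c_j|<1-c_3$. In that case, by \eqref{eq:simple}, the function \eqref{eq:gap} with $\nu=\nu_*$ has a simple zero $\sigma_{jk}\in(\tau_*,-\tau_*)$, and $\sigma_{jj}=0$. The pairs $(1,1)$, $(1,2)$ and $(2,3)$ are transverse. So is $(\infty,3)$, because $3^{2/3}>2$.

\subsection{Pulling back graphs}

Let $\Delta\subset\C$ be a small open disc centred at $\nu_*$. Let $\mathcal H$ be the space of bounded holomorphic functions $w(\tau,\nu)$ on $D\times\Delta$ that are real for real arguments, with the supremum norm. For real $\nu$, the \emph{graph} of $w$ is the curve $\{e=w(\tau,\nu),\ \tau\in I\}$.

\begin{lem}\label{lem:pull}
Let $(j,k)$ be transverse, with $k$ finite. If $\Delta$ and $\eta>0$ are small enough, then for all large $n$ there is a map $\mathcal G_{jk}$ from the ball $\{\|w-\bar e_j\|\le\eta\}\subset\mathcal H$ to $\mathcal H$ such that $F_\mu^k$ sends the graph of $\mathcal G_{jk}w$ into the graph of $w$, by a map $\tau\mapsto-\sigma_w(\tau,\nu)$. The quantities
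\[
\|\mathcal G_{jk}w-\bar e_k\|,\qquad \operatorname{Lip}(\mathcal G_{jk}),\qquad \sup_{I\times\Delta}|\partial_\tau\sigma_w|
\]
tend to $0$ as $n\to\infty$, uniformly in $w$.
\end{lem}

\begin{proof}
Let $\mathcal B\subset D$ be a small closed disc centred at $\sigma_{jk}$. By \eqref{eq:limit}, \eqref{eq:gap} and Cauchy estimates, the function
\[
\sigma\longmapsto w(-\sigma,\nu)-e_k(\sigma,\tau,\nu)
\]
is as $C^1$-close as we wish on $\mathcal B$ to $c_k-c_j+\nu_*M(\sigma)$, uniformly in $(\tau,\nu)\in D\times\Delta$. So it has a unique zero $\sigma_w(\tau,\nu)\in\mathcal B$, and its derivative on $\mathcal B$ is close to the nonzero number $\nu_*M'(\sigma_{jk})$. This zero is holomorphic, real for real arguments, and satisfies $|\sigma_w-\sigma_{\tilde w}|\le C\|w-\tilde w\|$. Define
\[
(\mathcal G_{jk}w)(\tau,\nu)=e_k\big(\tau,\sigma_w(\tau,\nu),\nu\big).
\]
The statement about graphs is \eqref{eq:Fk}, and the first limit is \eqref{eq:limit}.

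The limit in \eqref{eq:limit} does not depend on the second argument of $e_k$. By Cauchy estimates, the derivative of $e_k$ with respect to that argument tends to $0$ uniformly while the argument stays in $\mathcal B\cup I$. This gives the second limit and, by implicit differentiation, the third.
\end{proof}

\subsection{The saddle and its invariant manifolds}

Let $\mathcal I_n=\epsilon\,(\Delta\cap\R)$. By \eqref{eq:Fk} with $\tau=\sigma=0$, the point
\[
z_\mu=\big(0,e_1(0,0,\nu)\big)
\]
is fixed by $F_\mu$ and by $\varsigma$. Its orbit makes a single excursion in $n$ steps (see Section~\ref{sec:cross}), so its least period under $f_\mu$ is $n$.

Consider the functions $w$ in the ball $\|w-\bar e_1\|\le\eta$ that satisfy $w(0,\nu)=e_1(0,0,\nu)$. They form a closed set, which contains $e_1(\cdot,0,\cdot)$. For such $w$ and $(j,k)=(1,1)$ we have $\sigma_w(0,\nu)=0$, by uniqueness. So $\mathcal G_{11}$ is a contraction of this set into itself. Let $w_1$ be its fixed point.

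By Lemma~\ref{lem:pull}, $F_\mu$ contracts the graph of $w_1$ into itself, towards $z_\mu$. Thus $DF_\mu(z_\mu)$ has an eigenvalue of modulus less than $1$, and it has determinant $1$. So $z_\mu$ is hyperbolic, and the graph of $w_1$ is an arc of $W^s(z_\mu)$. So are the graphs of
\[
w_2=\mathcal G_{12}w_1,\qquad w_3=\mathcal G_{23}w_2 .
\]
Their mirror images under $\varsigma$ are arcs of $W^u(z_\mu)$. As $n\to\infty$ we have $w_k\to\bar e_k$ uniformly on $D\times\Delta$. Hence all derivatives with respect to $\tau$ and $\nu$ converge on compact subsets.

\subsection{The connection with infinity and the tangency}

The vertical distance from the graph of $w_3$ to the arc of $W^u(O)$ is
\[
e_\infty(-\tau,\nu)-w_3(\tau,\nu)\longrightarrow c_3+\nu M(\tau).
\]
The pair $(\infty,3)$ is transverse. So, if $\Delta$ is small and $n$ is large, this distance has a simple zero near $\sigma_{\infty3}$ for every real $\nu\in\Delta$. Thus $W^s(z_\mu)$ crosses $W^u(O)$ transversally. Applying $\varsigma$ gives the other crossing, and proves (1).

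The vertical distance from the same graph to the mirror image of the graph of $w_1$ is
\[
d(\tau,\nu)=w_1(-\tau,\nu)-w_3(\tau,\nu)\longrightarrow\bar d(\tau,\nu)=c_3-1+\nu M(\tau).
\]
The map $(\bar d,\partial_\tau\bar d)$ vanishes at $(\tau_*,\nu_*)$, and its Jacobian matrix there is
\[
\begin{pmatrix}0&M_*\\ \nu_*M''(\tau_*)&0\end{pmatrix},
\]
which is invertible. So for large $n$ the map $(d,\partial_\tau d)$ has a real zero $(\tau_n,\nu_n)\to(\tau_*,\nu_*)$, at which $\partial_\tau^2d\ne0$ and $\partial_\nu d\ne0$. This is a quadratic tangency between $W^u(z_\mu)$ and $W^s(z_\mu)$, and it unfolds generically at
\[
\mu_n=\epsilon\nu_n=\frac{1-3^{-2/3}}{2M_*}\,n^{-2/3}\,(1+o(1)).
\]
This proves (2). \qed

\begin{rem}
The tangencies between $W^s(O)$ and $W^u(O)$ found in \cite{GMP,GK} are not needed here, but they follow in the same way. Pulling $e_\infty$ back through the transverse pairs $(\infty,3)$, $(3,2)$ and $(2,1)$ gives arcs of $W^s(O)$ that converge to the graphs of $\bar e_3$ and $\bar e_1$. The last argument then applies unchanged.
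\end{rem}

\appendix

\section{Splitting of the invariant manifolds of infinity}\label{sec:melnikov}

We prove Lemma~\ref{lem:melnikov}.

\subsection{The Melnikov integral}

Let $Z(u)$ be the point $(\tau,E)=(u,0)$ of the parabola. Put $U_1=\partial_\mu U_\mu|_{\mu=0}$ and $K_1=\partial_\mu K|_{\mu=0}=-U_1/\omega$. Along the forward orbit of $(\tau,E_\infty(\tau,\mu))$ we have $dK/ds=\partial_sK$ and $K\to0$. Evaluating $K$ at the initial point, we obtain
\[
E_\infty(\tau,\mu)+\mu K_1(Z(\tau),0)+O(\mu^2)=-\int_0^\infty\partial_sK\,ds .
\]
Here $\partial_sK=O(\mu r^{-3})$ by \eqref{eq:dK}, and $r\ge c(1+s)^{2/3}$ uniformly for small $\mu$ by Proposition~\ref{prop:dirichlet}. Dividing by $\mu$ and using dominated convergence,
\[
g(\tau)=-K_1(Z(\tau),0)-\int_\tau^\infty\partial_sK_1(Z(u),u-\tau)\,du .
\]
Since $K_1$ is even in $y$ and in $s$, it follows that $M(\tau)=\int_\R\partial_sK_1(Z(u),u-\tau)\,du$. On the parabola $u=t-\alpha$ and $du=\omega\,dt$, so
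\[
M=\mathcal L',\qquad \mathcal L(\tau)=\int_\R U_1\big(r(t),\alpha(t)-t+\tau\big)\,dt .
\]

\subsection{Its Fourier coefficients}

With $\beta_j=4^{-j}\binom{2j}{j}\in(0,1]$ we have
\[
U_1(r,\phi)=\frac1{|re^{i\phi}-1|}-\frac1r-\frac{\cos\phi}{r^2}
=\sum_{j+k\ge2}\beta_j\beta_k\,r^{-j-k-1}e^{i(k-j)\phi}.
\]
The parabola has angular momentum $G=-J$. Putting $\gamma=|J|$, it is parametrized by
\[
re^{i\alpha}=\tfrac12\gamma^2(1+i\zeta)^2,\qquad t=\tfrac12G^3(\zeta+\zeta^3/3),\qquad |dt|=\gamma r\,d\zeta,\qquad\zeta\in\R .
\]
The function $\mathcal L$ is real and even. Substituting, and changing $\zeta$ to $-\zeta$ if $J>0$, we find $\mathcal L=\mathcal L_0+2\sum_{\ell\ge1}\mathcal L_\ell\cos\ell\tau$ with
\[
\mathcal L_\ell=\gamma\sum_{\substack{j-k=\ell\\ j+k\ge2}}\beta_j\beta_k\Big(\frac2{\gamma^2}\Big)^{j+k}S_\ell(p,q),\qquad
S_\ell(p,q)=\int_\R\frac{e^{i\ell\gamma^3(\zeta+\zeta^3/3)/2}}{(1+i\zeta)^{2p}(1-i\zeta)^{2q}}\,d\zeta .
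\]
Here $(p,q)=(j,k)$ if $J<0$, and $(p,q)=(k,j)$ if $J>0$. The path can be moved to any line $\operatorname{Im}\zeta=\mathrm{const}\in(0,1)$.

On the line $\operatorname{Im}\zeta=1/2$ we have $|1\pm i\zeta|\ge1/2$ and $\operatorname{Im}(\zeta+\zeta^3/3)=\frac{11}{24}+\frac12(\operatorname{Re}\zeta)^2$. Thus $|S_\ell(p,q)|\le C4^{p+q}e^{-11\ell\gamma^3/48}$, and
\begin{equation}\label{eq:tail}
\sum_{\ell\ge2}\ell^3|\mathcal L_\ell|=O\big(e^{-11\gamma^3/24}\big).
\end{equation}

For $\ell=1$ we have $j=k+1$ and $k\ge1$. Put $\delta=\gamma^{-3/2}$ and $\zeta=i+\delta w$, with $w\in\R-i$. Then
\[
S_1(p,q)=e^{-\gamma^3/3}\,\delta^{1-2p}\int_{\R-i}\frac{(-1)^p\,e^{-w^2/2+i\delta w^3/6}}{w^{2p}\,(2-i\delta w)^{2q}}\,dw .
\]
For $\delta\le1/2$ the denominator has modulus at least $1$, and the numerator has modulus at most $Ce^{-(\operatorname{Re}w)^2/4}$. So the integral is bounded uniformly in $p$, $q$ and $\delta$. As $\delta\to0$ it tends to $4^{-q}\sqrt{2\pi}/(2p-1)!!>0$, as one sees by $p$ integrations by parts.

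When $k$ increases by one, the factor $(2/\gamma^2)^{2k+1}\delta^{1-2p}$ is multiplied by $4/\gamma$. Hence the term $k=1$ dominates, and there are constants $C_\pm>0$ such that
\[
\mathcal L_1=(1+o(1))\,e^{-\gamma^3/3}\times
\begin{cases}C_-\,\gamma^{-1/2}&\text{if }J<0,\\ C_+\,\gamma^{-7/2}&\text{if }J>0.\end{cases}
\]
Since $11/24>1/3$, the sum \eqref{eq:tail} is $o(\mathcal L_1)$. As $M(\tau)=-2\sum_{\ell\ge1}\ell\mathcal L_\ell\sin\ell\tau$, the lemma holds with $A_J=2\mathcal L_1$. \qed

\end{document}
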